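\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\clip}{\operatorname{clip}}

\title{Adaptive Dynamic Maximal Matching in Polylogarithmic Time\\ on Graphs with a Spanning Expander}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fully dynamic maximal matching against an adaptive adversary. The best published update time for this problem is $n^{1/2+o(1)}$ [Chuzhoy, Khanna and Song, STOC 2026], whereas constant update time suffices against an oblivious adversary. We obtain polylogarithmic update time for graphs of maximum degree at most $\Delta$ that always contain a spanning regular spectral expander of degree $\Delta/\poly(\log n)$. The expander may be fractional, may change over time, and is not known to the algorithm. The algorithm is Las Vegas, its update time is amortized, and the adversary may see all of its past random choices. The matching it maintains is also nearly perfect: it misses only a $\poly(\log n)/\Delta$ fraction of the nodes. The problem for arbitrary graphs is not settled here.
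\end{abstract}

\section{Introduction}

In the \emph{dynamic maximal matching} problem, an $n$-node graph receives edge insertions and deletions. After each of them, the algorithm must hold a matching to which no edge can be added, and must report the changes it made. Such a matching is a $2$-approximate maximum matching, and its endpoints form a $2$-approximate minimum vertex cover.

The complexity of the problem depends on the adversary. If the updates are fixed in advance, then $O(\log n)$ update time~\cite{BGS} and even $O(1)$ update time~\cite{Sol} are possible. Both algorithms choose mates at random, so that a deletion rarely hits a matched edge. An \emph{adaptive} adversary sees the matching and can delete a matched edge at every step.

Bhattacharya, Henzinger and Nanongkai~\cite{BHN} showed that adaptivity does no harm if one gives up maximality. They maintain a $(2+\epsilon)$-approximate matching deterministically in $\poly(\log n,1/\epsilon)$ update time. This leaves the following question.

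\begin{quote}
Can a matching that is exactly maximal be maintained in polylogarithmic update time against an adaptive adversary?
\end{quote}

For a decade the best bound was the $O(\sqrt m)$ update time of Neiman and Solomon~\cite{NS}, where $m$ is the number of edges. Bernstein, Bhattacharya, Kiss and Saranurak~\cite{BBKS} achieved $\tilde O(n^{8/9})$ deterministically and $\tilde O(n^{3/4})$ with randomization. Chuzhoy, Khanna and Song~\cite{CKS} improved this to $n^{1/2+o(1)}$, deterministically. For the related problems of maximal independent set and maximal clique, adaptivity costs a polynomial factor under standard hypotheses~\cite{BBFKS}.

Nearly regular graphs are a bottleneck for the algorithms of~\cite{BBKS,CKS}. In a random $\Delta$-regular graph, every independent set has density $O(\log\Delta/\Delta)$. A maximal matching therefore has to be almost perfect, and the slack on which approximation algorithms rely is absent. To our knowledge, no subpolynomial update time has been published even for graphs that remain nearly regular expanders throughout.

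\medskip\noindent{\bf Our Results.}
We answer the question positively for every graph that contains a dense enough spanning expander. We allow the expander to be weighted.

\begin{definition}\label{def:exp}
Let $\kappa\ge1$ and $0<\lambda\le1$. A graph $G=(V,E)$ is \emph{$(\Delta,\kappa,\lambda)$-expanding} if its maximum degree is at most $\Delta$ and there are weights $w^*:E\to[0,\kappa/\Delta]$ with two properties.
\begin{enumerate}[nosep]
\item The total weight at every node lies in $[1-\lambda/10,\,1+\lambda/10]$.
\item Every eigenvalue of the weighted adjacency matrix, except the largest, has absolute value at most $1-\lambda$.
\end{enumerate}
\end{definition}

For example, suppose that $G$ has a spanning subgraph with degrees $(1\pm\lambda/10)d$ whose nontrivial eigenvalues are at most $(1-\lambda)d$ in absolute value, where $d\le\Delta$. Then $G$ is $(\Delta,\Delta/d,\lambda)$-expanding. The other edges of $G$ are arbitrary, subject to the degree bound.

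\begin{theorem}\label{th:main}
Suppose that a graph undergoes $T$ edge insertions and deletions, and is $(\Delta,\kappa,\lambda)$-expanding at all times for known parameters $\Delta\le n$, $\kappa$ and $\lambda$. There is a Las Vegas algorithm that explicitly maintains a maximal matching in expected total time
\[
(n\Delta+T)\cdot\poly(\kappa,1/\lambda,\log n).
\]
The matching leaves at most $(n/\Delta)\cdot\poly(\kappa,1/\lambda,\log n)$ nodes unmatched. These guarantees hold against an adversary that sees all past random choices of the algorithm.
\end{theorem}

The initial graph has $\Omega(n\Delta/\kappa)$ edges, so the term $n\Delta$ is the cost of reading it, up to the stated factors. When $\kappa$ and $1/\lambda$ are polylogarithmic, so is the amortized update time. The matching is then a $(1+\epsilon)$-approximate maximum matching with $\epsilon=\poly(\log n)/\Delta$, provided that $\Delta$ exceeds a suitable polylogarithm. Thus $\epsilon$ can be polynomially small at no extra cost. The dynamic approximation algorithms we know of pay a polynomial in $1/\epsilon$.

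Theorem~\ref{th:main} falls short of a full answer to the question above. It needs the expansion promise, which excludes bipartite graphs, and the algorithm is randomized. On arbitrary graphs we do not improve on~\cite{CKS}.

\medskip\noindent{\bf Related techniques.}
The plan of matching every node outside a set that induces a low-degree subgraph comes from~\cite{BBKS,CKS}. Alternating random walks were used by Goel, Kapralov and Khanna~\cite{GKK} for static regular graphs, and in the dynamic setting by~\cite{BBKS}. Haeupler and Paramonov~\cite{HP} maintain routing paths in decremental expanders in polylogarithmic time against an adaptive adversary. Their paths need not alternate with respect to a changing matching, and we do not use their result.

Our two deterministic subroutines adapt known methods. One is coordinate descent for a regularized matching problem, in the spirit of matrix scaling and of~\cite{JJST}. The other is a multi-level local search in the spirit of the coloring algorithm of~\cite{BCHN}. The new ingredient is a way to make an alternating path end in a prescribed set of density about $1/\Delta$, in polylogarithmic amortized time.

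\medskip\noindent{\bf Organization.}
Section~\ref{sec:overview} states the two subroutines and gives an overview. Section~\ref{sec:algo} proves Theorem~\ref{th:main}. Sections~\ref{sec:weights} and~\ref{sec:sparse} supply the subroutines, and Section~\ref{sec:open} lists open problems.

\subsection{Notations and preliminaries}

Given a matching $M$, we call a node \emph{free} if it is unmatched. We write $\pi(v)$ for the mate of $v$, with $\pi(v)=v$ if $v$ is free. So $\pi$ is a permutation of $V$. To \emph{flip} an alternating path is to exchange its matched and unmatched edges. We assume that $n$ is larger than a suitable constant.

We use two classical facts about bipartite graphs. First, a fractional matching of value $\nu$ implies a matching of size at least $\nu$. Second, a matching of size at least $1-\delta$ times the maximum can be found in $O((n+m)/\delta)$ time~\cite{HK}.

\begin{lemma}\label{lm:forms}
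Let $G$ and $w^*$ be as in Definition~\ref{def:exp}. Every node has degree at least $\Delta/(2\kappa)$, and every $f\in\mathbb R^V$ satisfies
\begin{align}
\textstyle\sum_{uv\in E}w^*_{uv}(f_u-f_v)^2&\ge0.9\lambda\|f\|_2^2\qquad\text{if }f\perp\mathbf 1,\label{eq:lap}\\
\textstyle\sum_{uv\in E}w^*_{uv}(f_u+f_v)^2&\ge0.9\lambda\|f\|_2^2,\label{eq:sless}\\
\textstyle\sum_{uv\in E}w^*_{uv}\,|f_u+f_v|&\ge0.45\lambda\|f\|_1.\label{eq:l1}
\end{align}
\end{lemma}

\begin{proof}
The degree bound holds since every node has weight at least $0.9$. Let $W$ be the weighted adjacency matrix, and let $R$ be the diagonal matrix of its row sums. By Weyl's inequality, the smallest eigenvalue of $R+W$ and the second smallest eigenvalue of $R-W$ are at least $(1-\lambda/10)-(1-\lambda)$. This gives \eqref{eq:lap} and \eqref{eq:sless}.

If $f$ takes values in $\{-1,0,1\}$, then $|f_u+f_v|\ge(f_u+f_v)^2/2$, so \eqref{eq:l1} follows from \eqref{eq:sless}. For general $f$ and $t>0$, put $g^t_v=\operatorname{sign}(f_v)\cdot\mathbf 1[|f_v|>t]$. Then $|f_u+f_v|=\int_0^\infty|g^t_u+g^t_v|\,dt$ and $\|f\|_1=\int_0^\infty\|g^t\|_1\,dt$. It suffices to integrate the special case.
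\end{proof}

\section{Building blocks and an overview}\label{sec:overview}

\subsection{Two deterministic subroutines}

The algorithm does not know $w^*$. The first subroutine maintains a substitute whose node weights are much closer to one.

\begin{theorem}\label{th:weights}
Let $0<\delta\le\lambda/100$. In the setting of Theorem~\ref{th:main}, we can deterministically maintain weights $w_e\in[\lambda/(100\Delta),\,2\kappa/\Delta]$ on all edges, such that the total weight at every node lies in $[1-\delta,1+\delta]$. Each edge weight and each node weight can be read in constant time. The total time is $(n\Delta+T)\cdot\poly(\kappa,1/\lambda,1/\delta,\log n)$.
\end{theorem}

The second subroutine needs no expansion. It maintains a set that is as large and as sparse as a random sample.

\begin{theorem}\label{th:sparse}
Let $1\le\tau\le\Delta\le n$. Suppose that a graph undergoes $T$ updates and always has maximum degree at most $\Delta$. We can deterministically maintain a set $Z\subseteq V$ and the adjacency lists of $G[Z]$, such that $|Z|\ge\tau n/(2\Delta)$ and $G[Z]$ has maximum degree $O(\tau\log n)$. The total time is $O((n\Delta+T)\log^4n)$.
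\end{theorem}

\subsection{An overview of our approach}

We keep all free nodes inside $Z$, with $\tau$ polylogarithmic. A free node can then look for a free neighbor cheaply. The task is to carry a newly freed node into $Z$ along an alternating path. A random alternating walk needs about $\Delta/\tau$ steps to find $Z$. Balancing this against the cost $\tau$ of a scan only gives $\sqrt\Delta$.

To do better, we split the nodes at random into about $\Delta/\poly(\log n)$ classes and pair up the classes. Each pair of classes is a \emph{room}. We arrange that almost every node is matched within its own room. Every node has a few neighbors in every class, and these can be looked up directly. So an alternating path can enter a chosen room in one step, and the matched edge that follows keeps it there. A room has polylogarithmic degree, so we can afford to scan neighborhoods inside it.

We also keep a pool of disjoint alternating paths, called \emph{stems}, that lead from nodes of $Z$ into the current room. A free node first takes a short random walk, which erases the effect of the adversary's choice of that node. It then enters the room. With inverse polylogarithmic probability it lands next to the end of a stem, and follows that stem back to $Z$. A second pool, whose stems start at free nodes, yields augmenting paths and keeps the number of free nodes small.

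Each use damages only a few nodes of the room. When a room wears out, we take another one. When too many nodes have been damaged overall, we pair up the classes differently and compute a new matching, in time nearly linear in $n$.

\section{The algorithm: Proof of Theorem~\ref{th:main}}\label{sec:algo}

\subsection{Setting some parameter values}

Define
\[
\ell=\lceil750\kappa\lambda^{-2}\ln n\rceil,\qquad\delta=\ell^{-5},\qquad F=\lceil\ell^5n/\Delta\rceil .
\]
We use $\ell\ge500\kappa$ throughout. If $\Delta<2\ell^{13}$, then scanning the neighbors of every freed node already proves the theorem, since the bound on unmatched nodes is vacuous. So assume that $\Delta\ge2\ell^{13}$. Choose a power of two $q\ge2$ such that
\[
D:=\Delta/q\in[\ell^{13},2\ell^{13}),\qquad\text{and put }N:=n/q .
\]
Note that $N/D=n/\Delta\ge1$, and that $F\le2\ell^5n/\Delta\le\delta n$. We run Theorem~\ref{th:weights} with this $\delta$, and Theorem~\ref{th:sparse} with $\tau=\ell^9$.

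Let $P$ be the symmetric stochastic matrix with entry $w_{uv}/(1+\delta)$ on each edge $uv$, and with the rest of each row on the diagonal. Its diagonal entries are at most $2\delta$, and its other entries are at most $2\kappa/\Delta$. We can sample from any row in expected time $O(\kappa)$, by rejection sampling from the adjacency list.

\begin{lemma}\label{lm:mix}
Fix any matching and any node $x_0$. For $j\ge1$, draw $y_j$ from row $x_{j-1}$ of $P$ and put $x_j=\pi(y_j)$. For every $k\ge\ell$ and every $v\in V$, we have $1/(2n)\le\Pr[x_k=v]\le2/n$.
\end{lemma}

\begin{proof}
On every edge, $P_{uv}\ge\lambda/(200\Delta)\ge(\lambda/200\kappa)\,w^*_{uv}$. By \eqref{eq:lap} and \eqref{eq:sless}, the quadratic forms of $I-P$ and $I+P$ are both at least $(\lambda^2/250\kappa)\|f\|_2^2$ for $f\perp\mathbf 1$. So $P$ shrinks the norm of every such $f$ by a factor of $1-\lambda^2/(250\kappa)$ or less. The permutation $\pi$ preserves norms and fixes the uniform distribution. After $k\ge\ell$ steps, the Euclidean distance from the uniform distribution is therefore at most $n^{-3}$.
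\end{proof}

\subsection{Epochs, rounds and rooms}\label{sec:rounds}

Time is divided into \emph{epochs}, and each epoch into \emph{rounds}. Section~\ref{sec:update} specifies when a round ends. If a round is about to begin and the current epoch has seen more than $\delta^2n\Delta$ updates, we first begin a new epoch.

\paragraph{Starting an epoch.}
The edges present at this moment are \emph{old}. An old edge is \emph{alive} until it is first deleted, and \emph{dead} afterwards. Let $w^0$ denote the current weights. We give every node an independent uniform label in $\{0,1\}^{\log_2q}$, and let $V_c$ be the class of nodes with label $c$. We require the following for every node $v$ and every label $c$.
\begin{enumerate}[label=(L\arabic*),nosep]
\item $|V_c|\ge N/2$.
\item The node $v$ has at most $2D$ old neighbors in $V_c$.
\item The old edges from $v$ to $V_c$ have total $w^0$-weight in $[(1-2\delta)/q,\,(1+2\delta)/q]$.
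\end{enumerate}
Each weight is at most $2\kappa/\Delta$, and $\delta^2D/\kappa\ge\ell^2$. So Chernoff bounds show that these conditions hold with high probability. We test them, and draw new labels if they fail. For every $v$ and $c$, we store the old neighbors of $v$ in $V_c$ in an array. This takes expected time $O(n\Delta\log n)$. By (L3), each such array has at least $D/(4\kappa)$ entries. From now on we use only (L1)--(L3), so it does not matter that the adversary knows the labels.

\paragraph{Starting a round.}
The \emph{shift} of an old edge is the XOR of the labels of its endpoints. We maintain the number of dead edges of each shift and at each node. Let $s\ne0$ be a shift with the fewest dead edges. It has at most $\delta^2n\Delta/(q-1)\le2\delta^2nD$ of them. Let $H$ be the graph of the edges of shift $s$ that are alive at this moment.

\begin{lemma}\label{lm:base}
In $O(nD/\delta)$ time we can find a matching $M_0$ of $H$ that leaves at most $6\delta n$ nodes free.
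\end{lemma}

\begin{proof}
The graph $H$ is bipartite, as one sees from any coordinate in which $s$ is nonzero. Give each old edge $e$ of shift $s$ the value $q\,w^0_e/(1+2\delta)\le2\kappa/D$. By (L3), this is a fractional matching of value at least $(1-4\delta)n/2$. The dead edges carry at most $4\kappa\delta^2n\le\delta n/2$ of this value. So $H$ has a matching of size at least $(1-5\delta)n/2$, and we compute one within a factor $1-\delta$ of the maximum.
\end{proof}

We discard the previous matching and set $M=M_0$. During the round, a node is \emph{touched} whenever its mate changes or an incident edge is updated. A node is \emph{bad} if at least one of the following holds for it or for its mate in $M_0$.
\begin{itemize}[nosep]
\item It is free in $M_0$.
\item At the start of the round, it had at least $\Delta/(4\kappa)$ dead edges, or at least $D/(8\kappa)$ dead edges of shift $s$.
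\item It has been touched in this round.
\end{itemize}
All other nodes are \emph{good}. By Lemma~\ref{lm:forms} and (L3), a good node $v\in V_c$ has these properties:
\begin{enumerate}[label=(G\arabic*),nosep]
\item It is matched, and $\pi(v)$ is a good node of $V_{c\oplus s}$.
\item It has at least $\Delta/(4\kappa)$ alive old edges.
\item It has at least $D/(8\kappa)$ edges in $H$, and all of them are still present.
\end{enumerate}
The second rule applies directly to at most $8\kappa\delta^2n+32\kappa\delta^2n\le2\delta n$ nodes. Hence at most $10\delta n$ nodes are bad when the round starts. Lemma~\ref{lm:bad} will show that
\begin{equation}\label{eq:bad}
\text{at most }n/\ell^3\text{ nodes are bad at any time.}
\end{equation}

\paragraph{Rooms.}
The $q/2$ sets $V_c\cup V_{c\oplus s}$ are the \emph{rooms}. We keep them in a heap, ordered by their number of bad nodes. One room is \emph{current}, and from now on $c$ denotes one of its two labels. At the start of a round, and whenever the current room has more than $N/\ell^2$ bad nodes, we switch to a room with the fewest bad nodes. By \eqref{eq:bad}, the new room has at most $2N/\ell^3\le N/(2\ell^2)$ bad nodes.

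\subsection{Probes}

A \emph{probe} of length $k$ from $x_0$ into a class $V_{c'}$ consists of the walk $x_0,y_1,x_1,\dots,y_k,x_k$ of Lemma~\ref{lm:mix}, followed by a \emph{jump}. The jump draws $i$ uniformly from $\{1,\dots,\lceil2D\rceil\}$ and looks up the $i$-th old neighbor $y_{k+1}$ of $x_k$ in $V_{c'}$. It fails if there is no such neighbor or if the edge is dead. Otherwise the probe \emph{lands} at $\pi(y_{k+1})$. A probe does not change $M$.

The probe is \emph{clean} if no $y_j$ belongs to $\{\pi(x_0),x_0,y_1,x_1,\dots,x_{j-1}\}$. This set is closed under $\pi$. So a clean probe is a simple alternating path, at least up to the first free node among the $y_j$. In particular, if $x_0$ is free and a clean probe meets another free node, then we have found an augmenting path.

\begin{lemma}\label{lm:probe}
Consider a probe of length $k$ into $V_{c'}$, where $\ell\le k\le2\ell$.
\begin{enumerate}[label=(\alph*),nosep]
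\item It is clean with probability at least $1-5\ell^{-4}$.
\item Every node $v$ satisfies $\Pr[y_{k+1}=v]\le1/N$.
\item Every good node $v\in V_{c'}$ satisfies $\Pr[y_{k+1}=v]\ge20/(\ell N)$.
\item If $x_0$ is uniform on a set of size $p$, then $\Pr[y_j=v]\le1/p$ for every node $v$ and every $j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A step of the walk chooses an earlier node with probability at most $2\delta+(4\ell+2)\cdot2\kappa/\Delta$. The jump does so with probability at most $(4\ell+2)/(2D)$. Summing these bounds gives (a).

By (L2), $\Pr[y_{k+1}=v]$ is $1/\lceil2D\rceil$ times the probability that $x_k$ is joined to $v\in V_{c'}$ by an alive old edge. By Lemma~\ref{lm:mix}, this is at most $\Delta\cdot(2/n)/(2D)=1/N$. If $v$ is good, then by (G2) it is at least
\[
\frac{\Delta}{4\kappa}\cdot\frac1{2n}\cdot\frac1{3D}=\frac1{24\kappa N}\ge\frac{20}{\ell N}.
\]
Finally, (d) holds because $P$ is doubly stochastic and $\pi$ is a permutation.
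\end{proof}

\subsection{Pools of stems}

We keep two \emph{pools}. The \emph{targets} of the \emph{free pool} are the free nodes. The targets of the \emph{$Z$-pool} are the nodes of $Z$.

A \emph{stem} is an alternating path with at most $3\ell$ nodes. It starts at a target $z$, and ends with a matched edge at a good node of $V_c$. In the free pool, $z$ is free. In the $Z$-pool, the first edge of the stem is the matched edge at $z$. In both cases the node set of the stem is closed under $\pi$.

Each stem owns exactly $h:=\lceil D/\ell\rceil$ \emph{marks}. These are good $H$-neighbors of its last node that do not lie on the stem. They belong to $V_{c\oplus s}$. Within one pool, the stems are node-disjoint and no node is marked twice. A pool is \emph{full} if it has
\[
\mu:=\lceil N/(\ell^2h)\rceil\le2n/\Delta
\]
stems. Thus a pool has at least $N/\ell^2$ marks if it is full, and fewer otherwise.

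We remove a stem, together with its marks, when one of its nodes is touched, one of its marks turns bad, or its first node stops being a target. Each such event removes at most one stem from each pool. We empty both pools whenever we switch rooms. Let $\varphi$ denote the number of free nodes. We will use the free pool only when $\varphi>F$, and the $Z$-pool only when $\varphi\le F$.

\begin{lemma}\label{lm:fill}
Suppose that the pool in use is not full. In expected time $\poly(\ell)$ we can add a stem to it or, in the case of the free pool, find an augmenting path with at most $3\ell$ nodes.
\end{lemma}

\begin{proof}
Let $Y$ be the set of targets. Let $B$ consist of the nodes on the stems of this pool and, for the $Z$-pool, also of all free nodes. The set $B$ is closed under $\pi$. Call a good node of $V_c$ \emph{open} if at least $D/(16\kappa)$ of its $H$-neighbors are good and unmarked in this pool.

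An \emph{attempt} draws $z\in Y$ uniformly and runs a probe of length $\ell$ from $\pi(z)$ into $V_{c\oplus s}$. It succeeds if the probe is clean, avoids $B$, and lands at an open node.

Suppose that an attempt succeeds. If the probe meets a free node after its start, then we are working with the free pool, and we obtain an augmenting path. Otherwise the probe, preceded by $z$ in the case of the $Z$-pool, is a stem that is disjoint from the others. Since $D/(16\kappa)-3\ell\ge h$, we can give it $h$ marks.

It remains to show that an attempt succeeds with probability at least $1/\ell$. At most $2N/\ell^2$ nodes of $V_{c\oplus s}$ are bad or marked, and each has at most $2D$ edges in $H$. By (G3), a good node of $V_c$ that is not open is incident to at least $D/(16\kappa)$ of these edges. So there are at most $64\kappa N/\ell^2\le N/8$ such nodes. By (L1), at least $N/2-N/\ell^2-N/8\ge N/4$ nodes are open. By (G1) and Lemma~\ref{lm:probe}(c), the probe lands at an open node with probability at least $5/\ell$.

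By Lemma~\ref{lm:probe}(d), the walk meets $B$ with probability at most $(\ell+1)|B|/|Y|$. For the free pool, $|B|\le6\ell n/\Delta$ and $|Y|>\ell^5n/\Delta$. For the $Z$-pool, $|B|\le6\ell n/\Delta+F\le4\ell^5n/\Delta$ and $|Y|\ge\ell^9n/(2\Delta)$. In both cases the probability is at most $\ell^{-2}$.

If the jump enters a good node of $B$, then that node is matched, so it lies on a stem. By Lemma~\ref{lm:probe}(b), this has probability at most $3\ell\mu/N\le6\ell/D\le\ell^{-2}$. Together with Lemma~\ref{lm:probe}(a), the success probability is at least $5/\ell-3\ell^{-2}\ge1/\ell$. Each attempt takes expected time $\poly(\ell)$.
\end{proof}

\begin{lemma}\label{lm:use}
Suppose that the pool in use is full, and let $u$ be a free node on none of its stems. In expected time $\poly(\ell)$ we can find an alternating path from $u$ with at most $8\ell$ nodes. The path is augmenting or, in the case of the $Z$-pool, may instead end with a matched edge at a node of $Z$.
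\end{lemma}

\begin{proof}
An attempt runs a probe of length $2\ell$ from $u$ into $V_c$. It succeeds if the probe is clean, lands at a mark $x$, and its walk avoids the stem $S$ that owns $x$.

Suppose that it succeeds. If the probe meets another free node, we have an augmenting path. Otherwise it is an alternating path from $u$ that ends with the matched edge at $x$. It is disjoint from $S$, because $x\notin S$ and $S$ is closed under $\pi$. We continue along the edge of $H$ from $x$ to the last node of $S$. This edge is present by (G3), and it is unmatched. We then follow $S$ backwards to its target. The resulting path has the required form.

We now bound the success probability. The pool has at least $N/\ell^2$ marks. By (G1) and Lemma~\ref{lm:probe}(c), the probe lands at a mark with probability at least $20\ell^{-3}$.

Fix a stem $S$ and a step $j\le2\ell$. Let $\mathcal E_{S,j}$ be the event that $y_j\ne x_{j-1}$, that $y_j\in S$, and that the probe lands at a mark of $S$. There are two cases.

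\smallskip\noindent\emph{Case 1: $j\le\ell$.} The first two conditions hold with probability at most $3\ell\cdot2\kappa/\Delta$. The rest of the probe is itself a probe of length at least $\ell$. By Lemma~\ref{lm:probe}(b), it lands at a mark of $S$ with probability at most $h/N\le\Delta/n$. So $\Pr[\mathcal E_{S,j}]\le6\ell\kappa/n\le\ell^2/n$.

\smallskip\noindent\emph{Case 2: $j>\ell$.} By Lemma~\ref{lm:mix} and double stochasticity, $\Pr[y_j\in S]\le3\ell\cdot2/n\le\ell^2/n$.

\smallskip\noindent
So some event $\mathcal E_{S,j}$ occurs with probability at most $2\ell\mu\cdot\ell^2/n\le4\ell^3/\Delta$. A clean probe that lands at a mark succeeds unless one of these events occurs. The success probability is therefore at least $20\ell^{-3}-5\ell^{-4}-4\ell^3/\Delta\ge\ell^{-3}$.
\end{proof}

\subsection{Handling the insertion/deletion of an edge}\label{sec:update}

We first pass the update to the two subroutines. If a matched edge was deleted, we remove it from $M$. We then call the procedure below. We also call it at the start of each round, right after setting $M=M_0$. The bad nodes, the current room and the pools are brought up to date after every change to $G$, $Z$ or $M$.

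\medskip\noindent{\bf The subroutine RESTORE.}
\begin{enumerate}[nosep]
\item While $\varphi>F$, fill the free pool by Lemma~\ref{lm:fill}. If this finds an augmenting path, flip it. Otherwise draw free nodes at random until one lies on no stem of the pool, apply Lemma~\ref{lm:use} to it, and flip the path.
\item While some free node $u$ lies outside $Z$, fill the $Z$-pool, apply Lemma~\ref{lm:use} to $u$, and flip the path. We call this a \emph{move}.
\item Consider each node that became free during the current update, and each endpoint of an inserted edge. At the start of a round, consider all free nodes instead. If the node is still free, scan its list in $G[Z]$, and match it to a free neighbor if there is one.
\end{enumerate}
\medskip

In Step 1, each stem contains one free node and $F\ge2\mu$, so two draws suffice in expectation. In Step 2, the stems contain no free node, so Lemma~\ref{lm:use} applies to $u$.

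We count the updates in a round, together with the moves made after its initial call to RESTORE. The round ends with the first update after which this count is at least $\delta n$.

\subsection{Correctness}

Each iteration of Step 1 lowers $\varphi$ by two. Each move matches $u$, does not raise $\varphi$, and frees no node outside $Z$. So after Step 2 there are at most $F$ free nodes, and all of them lie in $Z$.

Consider an edge between two free nodes at this point. The matching was maximal before the update. So either the edge is new, or one of its endpoints became free during the update, or a round has just started. In every case Step 3 considers one of its endpoints. The edge belongs to $G[Z]$, and Step 3 frees no node. Hence the matching is maximal after Step 3. It leaves at most $F\le2\ell^5n/\Delta$ nodes free.

It remains to justify \eqref{eq:bad}.

\begin{lemma}\label{lm:bad}
A round flips at most $8\delta n$ paths, counting the edges added in Step 3. At most $n/\ell^3$ nodes are bad at any time.
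\end{lemma}

\begin{proof}
We argue by induction on time, so the earlier lemmas apply to every flip made so far. A round has at most $2\delta n$ updates. The number $\varphi$ starts at no more than $6\delta n$, and each update raises it by at most two. So at most $5\delta n$ augmenting paths are flipped.

One call to RESTORE makes at most $F\le\delta n$ moves. Apart from the first and the last call, the round makes fewer than $\delta n$ moves. This gives at most $3\delta n$ moves, and at most $8\delta n$ flips in total.

A flip touches at most $8\ell$ nodes, and an update touches two. Each touch makes at most two nodes bad. So the number of bad nodes never exceeds
\[
10\delta n+2(64\ell\delta n+4\delta n)\le150\ell\delta n\le n/\ell^3.\qedhere
\]
\end{proof}

\subsection{Analyzing the amortized update time}

Put $T'=n\Delta+T$. The two subroutines take $T'\poly(\ell)$ time in total. In particular, $Z$ changes at most $T'\poly(\ell)$ times. Starting an epoch costs $O(n\Delta\log n)$ in expectation, and every epoch but the last has more than $\delta^2n\Delta$ updates. So the epochs cost $T'\poly(\ell)$ as well.

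Outside the initial call of a round, a move is needed only for a node that was freed by a deletion or that left $Z$. So there are at most $T'\poly(\ell)$ such moves. It follows that there are at most $1+T'\poly(\ell)/(\delta n)$ rounds. Starting a round takes $n\poly(\ell)$ time, including the time to report the new matching. By Lemma~\ref{lm:bad}, the total number of flips is $T'\poly(\ell)$. The same bound holds for the number of touches, and for the number of times a node turns bad.

Next we count stems. At most $2\mu$ stems exist at any time, so it suffices to count removals. A touch, a node turning bad, or a change in $Z$ removes $O(1)$ stems. A switch of rooms removes at most $2\mu\le4N/D\le N/(2\ell^2)$ stems. Between two switches in the same round, at least $N/(2\ell^2)$ nodes turn bad. The switch at the start of a round is paid for by that round. So at most $T'\poly(\ell)$ stems are ever created.

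Every call to Lemma~\ref{lm:fill} or Lemma~\ref{lm:use} creates a stem or leads to a flip. Its expected cost is $\poly(\ell)$ from \emph{every} state of the algorithm, because each attempt uses fresh random bits. So the bound holds whatever the adversary knows about the past. Finally, Step 3 spends $O(\ell^9\log n)$ time per node it considers.

The expected total time is therefore $T'\poly(\ell)$. Since $\ell=O(\kappa\lambda^{-2}\log n)$, this proves Theorem~\ref{th:main}. \qed

\section{Maintaining the weights: Proof of Theorem~\ref{th:weights}}\label{sec:weights}

Put $a=\lambda/100$, $b=2\kappa$ and $\clip(t)=\min\{b,\max\{a,t\}\}$. Every node $v$ has a value $\theta_v$, initially zero. For an edge $e=uv$, we define
\[
t_e=\theta_u+\theta_v,\qquad w_e=\clip(t_e)/\Delta .
\]
We store the total weight $W_v$ at each node. After each update, and also at the start, we repeat the following \emph{step} for as long as possible. Pick a node $v$ with $|W_v-1|>\delta$. Lower $\theta_v$ by $\delta$ if $W_v>1$, and raise it by $\delta$ otherwise. A step takes $O(\Delta)$ time. When no step applies, the weights have the required properties.

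To count the steps, let $\Gamma(t)=\int_0^t\clip(x)\,dx$, and define
\[
\Phi=\frac1\Delta\sum_{e\in E}\Gamma(t_e)-\sum_{v\in V}\theta_v .
\]
The derivative of $\Phi$ with respect to $\theta_v$ is $W_v-1$. It is $1$-Lipschitz in $\theta_v$, since $v$ has at most $\Delta$ edges. So every step lowers $\Phi$ by at least $\delta^2/2$. In the next two lemmas, $w^*$ is a witness for the current graph, and $r_v$ is its total weight at $v$.

\begin{lemma}\label{lm:lower}
We always have $\Phi\ge-nb^2$.
\end{lemma}

\begin{proof}
Write $\Phi=\sum_e(\Gamma(t_e)/\Delta-w^*_et_e)+\sum_v(r_v-1)\theta_v$. For $t\ge0$ we have $\Gamma(t)\ge bt-b^2/2$, and for $t<0$ we have $\Gamma(t)=at$. Since $b/\Delta\ge2w^*_e$, the term of an edge $e$ is at least $(w^*_e-a/\Delta)|t_e|-b^2/(2\Delta)$. Now \eqref{eq:l1} gives
\[
\Phi\ge(0.45\lambda-a-0.1\lambda)\|\theta\|_1-nb^2\ge-nb^2.\qedhere
\]
\end{proof}

In particular, the steps terminate after every update. The next lemma limits the effect of an update on $\Phi$.

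\begin{lemma}\label{lm:theta}
Put $\Lambda=100b/\lambda$. When no step applies, every node satisfies $|\theta_v|\le\Lambda\ln(2n+1)$.
\end{lemma}

\begin{proof}
Let $f_v=\sinh(\theta_v/\Lambda)$, and let $\sigma_e=f_u+f_v$ for $e=uv$. Then $\sigma_e$ has the sign of $t_e$. Since no step applies,
\begin{equation}\label{eq:up}
\sum_e(w_e-w^*_e)\sigma_e=\sum_v(W_v-r_v)f_v\le0.11\lambda\|f\|_1 .
\end{equation}
We bound each term on the left from below.
\begin{itemize}[nosep]
\item If $t_e\ge b$, then $w_e\ge2w^*_e$, so the term is at least $w^*_e|\sigma_e|$.
\item If $t_e\le0$, then the term equals $(w^*_e-a/\Delta)|\sigma_e|$.
\item If $0<t_e<b$, then the term is at least $w^*_e|\sigma_e|-2w^*_e|\sigma_e|$.
\end{itemize}
In the last case, the mean value theorem and $\cosh x\le|\sinh x|+1$ give $|\sigma_e|\le(b/\Lambda)(|f_u|+|f_v|+2)$. Summing over the edges and using \eqref{eq:l1} and $r_v\le1.1$, we get
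\[
\sum_e(w_e-w^*_e)\sigma_e\ge0.45\lambda\|f\|_1-0.01\lambda\|f\|_1-0.022\lambda(\|f\|_1+n).
\]
Together with \eqref{eq:up}, this gives $\|f\|_1\le n$. The lemma follows.
\end{proof}

Initially $\Phi=0$. Updates arrive only when no step applies. By Lemma~\ref{lm:theta} and $|\Gamma(t)|\le b|t|$, an update raises $\Phi$ by at most $2b\Lambda\ln(2n+1)/\Delta$. By Lemma~\ref{lm:lower}, the number of steps is at most
\[
\frac2{\delta^2}\left(nb^2+\frac{2b\Lambda\ln(2n+1)}{\Delta}\,T\right).
\]
Multiplying by the cost $O(\Delta)$ of a step proves Theorem~\ref{th:weights}. \qed

\section{Maintaining a large sparse set: Proof of Theorem~\ref{th:sparse}}\label{sec:sparse}

Put $\eta=1/(4\lceil\log_2n\rceil)$, $K=4/\eta$ and $\Delta_i=\Delta/K^i$. Let $L$ be the largest integer with $\Delta_L\ge\tau$, so that $0\le L\le\log_2n$. We maintain sets
\[
V=R_0\supseteq R_1\supseteq\dots\supseteq R_L=Z
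\]
and the adjacency lists of every $G[R_i]$. For $i\ge1$ and $v\in R_{i-1}$, we store the number $d_i(v)$ of neighbors of $v$ in $R_i$. We enforce two invariants at each level $i\ge1$.
\begin{enumerate}[label=(I\arabic*),nosep]
\item Every $v\in R_i$ has $d_i(v)\le\Delta_i$.
\item Every $v\in R_{i-1}\setminus R_i$ has $d_i(v)\ge(1-\eta)\Delta_i$.
\end{enumerate}

\begin{lemma}
The invariants imply that $G[Z]$ has maximum degree less than $K\tau$, and that $|Z|\ge\tau n/(2\Delta)$.
\end{lemma}

\begin{proof}
The degree bound is (I1) with $\Delta_L<K\tau$. For the size, count the edges between $R_i$ and $R_{i-1}\setminus R_i$:
\[
(1-\eta)\Delta_i\,(|R_{i-1}|-|R_i|)\le\Delta_{i-1}|R_i| .
\]
Hence $|R_i|\ge|R_{i-1}|(1-\eta)/(K+1)\ge|R_{i-1}|(1-\eta-1/K)/K$. Since $L(\eta+1/K)\le1/2$, we get $|Z|\ge n/(2K^L)\ge\tau n/(2\Delta)$.
\end{proof}

We start from the empty graph with $R_i=V$ for all $i$, and insert the initial edges one by one. So there are at most $T'=n\Delta+T$ updates.

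After an update we process the levels $i=1,\dots,L$ in order. Level $i$ first applies all changes made to $G[R_{i-1}]$. A node that leaves $R_{i-1}$ also leaves $R_i$, and a node that enters $R_{i-1}$ starts outside $R_i$. Then, as long as some node violates an invariant at level $i$, we \emph{toggle} its membership in $R_i$. Level $i-1$ already satisfies (I1), so a toggle takes $O(\Delta_{i-1})$ time.

To count the toggles, consider the nonnegative potential
\[
\Psi_i=|E(G[R_i])|+(1-\eta/2)\,\Delta_i\,|R_{i-1}\setminus R_i|,
\]
which is initially zero. Every toggle lowers it by at least $\eta\Delta_i/2$. An edge update raises it by at most one. A node that enters $R_{i-1}$ raises it by at most $\Delta_i$, since the node starts outside $R_i$. A node that leaves $R_{i-1}$ does not raise it.

Let $k_i$ be the total number of toggles at level $i$, with $k_0=0$. Nodes enter $R_{i-1}$ only through toggles. Therefore
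\[
k_i\Delta_i\le\frac2\eta\,(T'+k_{i-1}\Delta_i)=\frac{2T'}\eta+\frac{k_{i-1}\Delta_{i-1}}2 .
\]
By induction, $k_i\Delta_i\le4T'/\eta$. So the toggles at all levels take $O(LKT'/\eta)=O(T'\log^3n)$ time. Each node or edge change that they cause is passed on to at most $L$ later levels, at constant cost per level. The total time is $O(T'\log^4n)$. \qed

\section{Open Problems}\label{sec:open}

The main open problem is to remove the expansion promise from Theorem~\ref{th:main}. Our proof relies on the fact that one short walk spreads a free node over the whole graph. After an expander decomposition, the walk would spread it only over one cluster. Every cluster would then need its own share of the set $Z$. One would also have to handle high-degree nodes whose neighbors are scattered over many clusters. We do not know how to do either with only polylogarithmic overhead.

Two questions remain even under the promise. Can the algorithm be made deterministic, like the $(2+\epsilon)$-approximation of~\cite{BHN}? Can the remaining $\tilde O(n/\Delta)$ free nodes be eliminated, so that an exact maximum matching is maintained in polylogarithmic time?

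\end{document}
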